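\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\Ad}{{\rm Ad}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

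\begin{document}

\title{\Large\bf Evaluation homomorphisms for coideal subalgebras\\
in quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every symmetric pair $(\g,\ka)$ with simple $\g$ gives rise to a coideal
subalgebra in $\U_q(\g)$ and to a larger coideal subalgebra in the quantum
affine algebra. For the pairs AI and AII, Molev, Ragoucy and Sorba constructed
an evaluation homomorphism from the larger algebra onto the smaller one.
We determine, for generic $q$, all pairs for which such a homomorphism exists:
it does so if and only if $\g$ is a classical Lie algebra. In the classical
types we give explicit formulas. For the twelve exceptional pairs we show that
there is no evaluation homomorphism even with values in the skew field of
fractions of the smaller algebra. The obstruction comes from the
Poisson geometry of the semiclassical limit.
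\end{abstract}

\section{Introduction}

Let $\g$ be a simple Lie algebra over $\C$ and let $\wh\g=\g[u,u^{-1}]$ be its
loop algebra. Replacing $u$ by a nonzero number defines a homomorphism
$\wh\g\to\g$. In type $A$ this map has a quantum counterpart, found by
Jimbo~\cite{j}. Outside type $A$ it has none; see Chari and
Pressley~\cite[Chapter~12]{cp}.

Now let $\theta\ne1$ be an involution of $\g$ with the fixed point subalgebra
$\ka$. The algebra $\U(\ka)$ is quantized by a coideal subalgebra
$\U^{\rm tw}_q(\ka)\subset\U_q(\g)$; see Noumi~\cite{n} and Letzter~\cite{le}.
Extend $\theta$ to the loop algebra by
\begin{equation}\label{thetahat}
\wh\theta:\ A\,u^p\mapsto\theta(A)\,u^{-p},\qquad A\in\g.
\end{equation}
For the pairs AI and AII, Molev, Ragoucy and Sorba~\cite{mrs} quantized the
fixed point subalgebra of $\wh\theta$. They obtained the {\it twisted
$q$-Yangians\/} $\Y^{\rm tw}_q(\ka)$, which contain $\U^{\rm tw}_q(\ka)$.
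Their first main theorem provides {\it evaluation homomorphisms\/}
\begin{equation}\label{ev}
\Y^{\rm tw}_q(\ka)\to\U^{\rm tw}_q(\ka)
\end{equation}
which are identical on $\U^{\rm tw}_q(\ka)$. As they observed, these maps are not
inherited from Jimbo's. The representations obtained from \eqref{ev} were
studied by Gow and Molev~\cite{gm} and by Li and Prze\'zdziecki~\cite{lp}.

The affine algebras of type AIII were constructed by Chen, Guay and
Ma~\cite{cgm}, and those for arbitrary symmetric pairs by Kolb~\cite{k}.
So one can ask for which pairs a homomorphism \eqref{ev} exists. The closest
result beyond \cite{mrs} that we know of is due to Isaev and Ogievetsky~\cite{io}.
They showed that for $R$-matrices of Hecke or Birman--Murakami--Wenzl type,
a solution $L$ of the constant reflection equation gives, for suitable $\xi$, a solution
$(L-\xi u)(L-\xi u^{-1})^{-1}$ of the equation with a spectral parameter.
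A rational version was found by Isaev, Molev and Ogievetsky~\cite{imo}.
These formulas concern reflection equation algebras rather than the
coideal subalgebras of \cite{k}, but they suggest that \eqref{ev} is not
confined to type $A$.

We answer the question for all symmetric pairs with simple $\g$ and generic $q$:
\begin{center}
\it an evaluation homomorphism \eqref{ev} exists if and only if\\
$\g$ is of type $A$, $B$, $C$ or $D$.
\end{center}

Our first main result, Theorem~\ref{thm:classical}, constructs \eqref{ev} for
all classical pairs. The algebra $\Y^{\rm tw}_q(\ka)$ is generated over
$\U^{\rm tw}_q(\ka)$ by a single element, and its image turns out to be very
simple. For instance, it is a scalar in type CI and a multiple of the Casimir element of
$\U_q(\mathfrak{sl}_2)$ in type DIII. For AI and AII we quote \cite{mrs}, and
our formula for AIII is parallel to the Hecke case of \cite{io}.

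Our second main result, Theorem~\ref{thm:exceptional}, excludes \eqref{ev} for
all twelve exceptional pairs, even if the target is enlarged to its skew
field of fractions. No regularity at $q=1$ is assumed. This matters, since
the formulas for CI and DIII have a pole there.

The proof uses the limit in which the quantum affine algebra becomes the ring
of functions on the dual Poisson group; see De~Concini, Kac and
Procesi~\cite{dkp}, Beck and Kac~\cite{bk} and Gavarini~\cite{g}. For coideal
subalgebras of finite type this limit was described by Song~\cite{s}. We also use
Drinfeld's idea~\cite{d2} of studying a Poisson homogeneous space through
Lagrangian subalgebras of the double. We show that an evaluation homomorphism
produces a loop in a maximal torus on which the roots are rational functions of degree at most
two. Their zeros and poles embed the root lines of $\g$, folded if
$\theta$ is outer, into a root system of type $B$. A count of roots shows that
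this is impossible in the exceptional types.

The formulas in the classical types make sense for every $q$ which is not a root
of unity. The nonexistence theorem is proved for $q$ an indeterminate or
a transcendental number, and we leave the algebraic values of $q$ open.

\section{Coideal subalgebras of $\U_q(\wh\g)$}\label{sec:cs}

We work over an algebraically closed field $\K$ of characteristic zero, with
$q\in\K$ transcendental over $\Q$. Put $\nu=q-q^{-1}$.

Number the simple roots $\al_i$, $i\in I=\{1,\dots,n\}$, as in Bourbaki. Let
$\h$ be the Cartan subalgebra, $\Phi$ the root system, $Q\subset P$ the root and weight lattices,
and $\vartheta$ the highest root. Short roots have $(\al,\al)=2$. Set
$\wh I=I\cup\{0\}$ and $\al_0=-\vartheta$, and let $(a_{ij})$ be the affine Cartan
matrix. The Chevalley generators of $\wh\g$ are $e_i,f_i$, $i\in\wh I$, with
$f_0=e_\vartheta u^{-1}$ for a highest root vector $e_\vartheta$.

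The algebra $\wh\U=\U_q(\wh\g)$ is generated by $E_i,F_i$, $i\in\wh I$, and the
group algebra $\K[P]$ with the basis $K_\mu$. With $K_i=K_{\al_i}$ and
$q_i=q^{(\al_i,\al_i)/2}$, the relations are
\[
K_\mu E_i=q^{(\mu,\al_i)}E_iK_\mu,\quad K_\mu F_i=q^{-(\mu,\al_i)}F_iK_\mu,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}
\]
and $\Sigma_{ij}(E_i,E_j)=\Sigma_{ij}(F_i,F_j)=0$ for $i\ne j$, where
\[
\Sigma_{ij}(x,y)=\sum_{k=0}^{1-a_{ij}}(-1)^k
\begin{bmatrix}1-a_{ij}\\k\end{bmatrix}_{q_i}x^{1-a_{ij}-k}\,y\,x^k.
\]
The coproduct is given by $\Delta(K_\mu)=K_\mu\ot K_\mu$ and
\begin{equation}\label{copr}
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\end{equation}
Omitting $E_0$ and $F_0$ we get the Hopf subalgebra $\U=\U_q(\g)$.
The subalgebra generated by the $F_i$, $i\in\wh I$, is denoted by $\wh\U^-$.

Up to conjugation, $\theta$ is the involution attached in \cite[Section~2]{k} to
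a Satake diagram $(X,\tau)$. Here $X\subsetneq I$ is the set of black nodes and
$\tau$ is a diagram involution. The map $\theta$ is identical on the semisimple
subalgebra $\g_X$, preserves $\h$, and acts on weights as $\Theta=-w_X\tau$, where
$w_X$ is the longest element of the Weyl group of $\g_X$. Setting $\tau(0)=0$ we
get the affine Satake diagram corresponding to \eqref{thetahat}; see
\cite[Section~11]{k}. Put $B_i=F_i$ for $i\in X$ and
\begin{equation}\label{Bi}
B_i=F_i+c_i\,T_{w_X}(E_{\tau(i)})\,K_i^{-1},\qquad i\in\wh I\setminus X,
\end{equation}
where $T_{w_X}$ is Lusztig's automorphism. For $i\ne0$ we take for $c_i$ the
fourth root of unity for which $B_i$ specializes to $f_i+\theta(f_i)$. This is the
choice ${\bf c}={\bf 1}$, ${\bf s}={\bf 0}$ of \cite{k}. The constant
$c_0\in\K^\times$ is arbitrary. Let $\M$ be the subalgebra generated by the $E_j$
with $j\in X$ and the $K_\mu$ with $\mu\in P^\Theta$.

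\begin{defin}
The algebra $\wh\B=\Y^{\rm tw}_q(\ka)$ is generated by $\M$ and the $B_i$ with
$i\in\wh I$. Its subalgebra $\B=\U^{\rm tw}_q(\ka)$ is generated by $\M$ and the
$B_i$ with $i\in I$. An {\it evaluation homomorphism\/} is an algebra homomorphism
$\wh\B\to\B$ whose restriction to $\B$ is the identity.
\end{defin}

The next proposition collects results of Kolb \cite[Sections~5--7]{k} and of
Balagovi\'c and Kolb \cite[Section~3]{bak}. They are stated there with
$Q^\Theta$ in place of $P^\Theta$ and at arbitrary level. Adjoining group-like
elements and passing to level zero does not affect them. We write $r_j$
and ${}_jr$ for Lusztig's skew derivations \cite[1.2.13]{lu}.

\begin{prop}\label{prop:kolb}
{\rm(i)} We have $\Delta(\wh\B)\subset\wh\B\ot\wh\U$.

{\rm(ii)} If monomials $F_{i_1}\cdots F_{i_k}$ form a basis of $\wh\U^-$, then the
corresponding monomials $B_{i_1}\cdots B_{i_k}$ form a basis of the right
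$\M$-module $\wh\B$.

{\rm(iii)} The defining relations of $\wh\B$ over $\M$ are
\begin{gather}
K_\mu B_i=q^{-(\mu,\al_i)}B_iK_\mu,\qquad
[E_j,B_i]=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}
\qquad(\mu\in P^\Theta,\ j\in X),\label{rel1}\\
\Sigma_{ij}(B_i,B_j)=C_{ij}\qquad(i\ne j),\label{rel2}
\end{gather}
where $C_{ij}$ is a polynomial of lower degree in $B_i,B_j$ with coefficients in
$\M$. It vanishes if $i\in X$ or $i\notin\{\tau(i),\tau(j)\}$. For
$i=\tau(i)\notin X$ put $Z_i=c_i\,r_i(T_{w_X}(E_i))$. Then
\begin{alignat}{2}
C_{ij}&=0&&\text{if }a_{ij}=0,\notag\\
C_{ij}&=q_iB_jZ_i&&\text{if }a_{ij}=-1,\ j\notin X,\label{C1}\\
C_{ij}&=q_iF_jZ_i+\frac{q_i^2\,r_j(Z_i)K_j+K_j^{-1}\,{}_jr(Z_i)}
{(q_i-q_i^{-1})(q_j-q_j^{-1})}\quad&&\text{if }a_{ij}=-1,\ j\in X,\label{C2}\\
C_{ij}&=q_i(q_i+q_i^{-1})^2Z_i\,[B_i,B_j]&&\text{if }a_{ij}=-2,\ j\notin X.\label{C3}
\end{alignat}
The same statements hold for $\B\subset\U$, with $I$ in place of $\wh I$.
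\end{prop}

The element $Z_i$ is a polynomial in the $E_j$, $j\in X$, of weight
$w_X\al_i-\al_i$. If the node $i$ has no neighbors in $X$, then $Z_i=c_i$.

By (iii), an evaluation homomorphism amounts to an element $b\in\B$ which
satisfies all relations involving $B_0$ when substituted for it. Its existence
does not depend on $c_0$. Indeed, the automorphism
$E_0\mapsto aE_0$, $F_0\mapsto a^{-1}F_0$ of $\wh\U$ shows that
\begin{equation}\label{scale}
\text{if $b$ serves for the parameter $c_0$, then $ab$ serves for $a^2c_0$.}
\end{equation}

\section{Evaluation homomorphisms in the classical types}\label{sec:cl}

Let $\varpi_i$ denote the fundamental weights. When $q_1=q$, the element
\[
\Omega=\nu^2F_1E_1+qK_1+q^{-1}K_1^{-1}
\]
is central in the copy of $\U_q(\mathfrak{sl}_2)$ attached to the node $1$.

\begin{thm}\label{thm:classical}
If $\g$ is of type $A$, $B$, $C$ or $D$, then an evaluation homomorphism exists
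for every involution $\theta\ne1$. Apart from the types {\rm AI} and {\rm AII},
it is given by $B_0\mapsto b$, where $b$ is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{\rm type}&\qquad b&\text{\rm constants}\\ \hline
\text{\rm AIII, AIV}\ (n\ge2)&aK_{\varpi_1-\varpi_n}+a'K_{\varpi_n-\varpi_1}&\nu^2aa'=-qc_0\\
\text{\rm BI, BII, DI, DII}&aB_1&a^2c_1=c_0\\
\text{\rm DIII}\ (n\ge5)&a\,\Omega&\nu^2a^2=-qc_0\\
\text{\rm CI}\ (n\ge3)&a&\nu^2a^2=-q^2c_0\\
\text{\rm CII}\ (n\ge3)&aE_1&\nu^2a^2=-q^2z,\ \text{\rm where}\ Z_0=zE_1^2
\end{array}
\]
\end{thm}

The list is complete, because $C_2=B_2$, and the pair DIII with $n=4$ is of type DI
by triality. The proof occupies the next three subsections and uses the following lemma.

\begin{lem}\label{lem:sl2}
Write $E,F,K$ for $E_1,F_1,K_1$. Then
\begin{equation}\label{EEF}
\begin{aligned}
E^2F-(q^2+q^{-2})EFE+FE^2&=-\Omega E,\\
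F^2E-(q^2+q^{-2})FEF+EF^2&=-\Omega F.
\end{aligned}
\end{equation}
If an element $x$ satisfies $Ex=xE$, $Kx=qxK$ and
$F^2x-(q+q^{-1})FxF+xF^2=0$, then
\begin{equation}\label{OOx}
\Omega^2x-(q+q^{-1})\,\Omega\,x\,\Omega+x\,\Omega^2=-\nu^2x.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{EEF}, substitute $\nu^2FE=\Omega-qK-q^{-1}K^{-1}$ and
$\nu^2EF=\Omega-q^{-1}K-qK^{-1}$. The terms containing $K^{\pm1}$ cancel.

Now put $x'=Fx-qxF$ and $x''=qFx-xF$. We have $Fx'=q^{-1}x'F$,
$Kx'=q^{-1}x'K$ and $[E,x']=xK^{-1}$. Therefore
\begin{align*}
\Omega x-qx\Omega&=\nu^2x'E-q^{-1}\nu\,xK^{-1},\\
\Omega x'-q^{-1}x'\Omega&=\nu\,x''K^{-1},\\
\Omega x-q^{-1}x\Omega&=q^{-1}\nu^2x''E+q\nu\,xK.
\end{align*}
Apply the map $y\mapsto\Omega y-q^{-1}y\Omega$ to the first identity and use the
other two. The left hand side of \eqref{OOx} becomes
$\nu^3x''(K^{-1}E-q^{-2}EK^{-1})-\nu^2x=-\nu^2x$.
\end{proof}

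\subsection{Special linear case}

The types AI and AII are covered by \cite{mrs}. Take $Q^\Theta$ in place of $P^\Theta$ and
choose the $c_i$ suitably. By \cite[Section~11]{k}, the algebra $\wh\B$ is then identified with the
$\mathfrak{sl}_N$ part of the twisted $q$-Yangian of \cite{mrs}, and $\B$ with the
twisted quantized enveloping algebra. Hence \cite[Theorems~3.8 and~3.15]{mrs}
supply the element $b$. The choice of the $c_i$ is immaterial, since $\tau={\rm id}$
and they can be rescaled as in \eqref{scale}. The first relation in \eqref{rel1}
extends to $P^\Theta$, since $Q^\Theta$ has finite index and conjugation by
$K_\mu$ is diagonalizable with eigenvalues in $q^\Z$.

In the types AIII and AIV, the neighbors $1$ and $n$ of the node $0$ are white and
$\tau(1)=n$. Hence $\Theta\al_0=-\al_0$, and \eqref{rel1} says that $b$ commutes
with $\M$. The element $k=K_{\varpi_1-\varpi_n}$ lies in $\M$ and commutes with
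$\M$ and with $B_2,\dots,B_{n-1}$. Also $kB_1=q^{-1}B_1k$ and $kB_n=qB_nk$. So for
$b=ak+a'k^{-1}$ and $j=1,n$ we get
\begin{align*}
\Sigma_{j0}(B_j,b)&=0=C_{j0},\\
\Sigma_{0j}(b,B_j)&=aa'\big(4-(q+q^{-1})^2\big)B_j=qc_0B_j=C_{0j}.
\end{align*}

\subsection{Orthogonal case}

In the types BI, BII, DI and DII the node $1$ is white and fixed by $\tau$. By
\eqref{scale} we may assume $c_0=c_1$. The transposition of $0$ and $1$ is a symmetry of
the affine Satake diagram. The weight $\al_0-\al_1$ is fixed by $w_X$ and $\tau$,
so it is orthogonal to $P^\Theta$. Thus the relations of $B_0$ with $\M$ and with
$B_2,\dots,B_n$ are exactly those of $B_1$. The only other relation is
$[B_0,B_1]=0$. Hence $b=B_1$ satisfies all of them.

In type DIII the nodes $1$ and $3$ are isolated nodes of $X$. The only neighbor of
$0$ is the white node $2$, and $Z_2=z'E_1E_3$ for a scalar $z'$. The element
$\Omega$ commutes with $\M$ and with $B_j$ for $j\ne2$, as required. It remains to
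check the relations with $B_2$. The hypotheses of Lemma~\ref{lem:sl2} hold for
$x=B_2$, so
\[
\Sigma_{02}(a\Omega,B_2)=-\nu^2a^2B_2=qc_0B_2=C_{02}.
\]
Next, $\Sigma_{20}(B_2,K_1^{\pm1})=0$ and $[E_1,B_2]=0$, while \eqref{C2} gives
$C_{21}=q\nu^{-2}z'\,\Omega E_3$. Therefore
\[
\Sigma_{20}(B_2,\Omega)=\nu^2\,\Sigma_{21}(B_2,F_1)\,E_1=q\,\Omega Z_2,
\]
which is the relation prescribed by \eqref{C1}.

\subsection{Symplectic case}

Here the only neighbor of $0$ is the node $1$, and $a_{01}=-1$, $a_{10}=-2$,
$q_0=q^2$, $q_1=q$.

In type CI we have $X=\varnothing$. For a scalar $b=a$ both sides of \eqref{rel2}
vanish when $(i,j)=(1,0)$, by \eqref{C3}. When $(i,j)=(0,1)$ the relation reads
$a^2(2-q^2-q^{-2})B_1=q^2c_0B_1$, which is the condition on $a$. The other
relations say that $b$ commutes with certain generators.

In type CII the node $1$ is an isolated node of $X$. So
$w_X\al_0=\al_0+2\al_1$ and $Z_0=zE_1^2$ for a scalar $z$. Since
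$\Theta(\al_0+\al_1)=-(\al_0+\al_1)$, the element $b=aE_1$ satisfies \eqref{rel1}.
It commutes with $B_2,\dots,B_n$. The element $\Sigma_{10}(F_1,E_1)$ is the
commutator of $F_1$ with the second expression in \eqref{EEF}, so it vanishes.
Finally, $r_1(E_1^2)={}_1r(E_1^2)=(1+q^2)E_1$. Hence \eqref{C2} and \eqref{EEF} give
\[
C_{01}=q^2\nu^{-2}z\,\Omega E_1=-a^2\,\Omega E_1=\Sigma_{01}(aE_1,F_1).
\]
Theorem~\ref{thm:classical} is proved.\qed

\begin{cor}
If $\g$ is classical, then every $\U^{\rm tw}_q(\ka)$-module extends to a
$\Y^{\rm tw}_q(\ka)$-module.\qed
\end{cor}

\subsection{Comments on the parameters}

$\bullet$\quad The algebras of \cite{k} depend on parameters ${\bf c}$ and ${\bf s}$. The
relations do not involve ${\bf s}$. By the formulas of \cite[Section~3]{bak}, any
${\bf c}$ is brought to ours by rescaling the $B_i$ and multiplying the $K_\mu$ by a
character of $P^\Theta$ trivial on the roots of $\g_X$. So the pair of abstract
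algebras $\B\subset\wh\B$ does not depend on the parameters, and our results apply
to all of them.

\medskip\noindent
$\bullet$\quad The calculations for the formulas in the table did not use
the transcendence of $q$. They are valid for the algebras defined by
\eqref{rel1} and \eqref{rel2} whenever $q$ is not a root of unity.

\section{Semiclassical limits}\label{sec:lim}

In this section $\K$ is the field of Puiseux series in $\hbar=q-1$ over $\C$. Let
$v:\K^\times\to\Q$ be its valuation, $\A$ the valuation ring and $\m$ the maximal
ideal. {\it Reduction\/} means reduction modulo $\m$. Put
\[
\{a,a'\}=\hbar^{-1}(aa'-a'a).
\]
The {\it closure\/} of a subset of $\wh\U$ is the smallest $\A$-subalgebra which
contains it and is stable under this bracket.

\subsection{The dual Poisson group}

The material of this subsection goes back to \cite{dkp}, \cite{bk} and \cite{g}. We
include a proof of the basis theorem in the form we need, using Drinfeld's maps
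$\delta_k$ from \cite[Section~7]{d1}.

Let $\wh\U_\A$ be the closure of the elements $\hbar E_i$, $\hbar F_i$ and $K_\mu$.
Let $\wh\n_\pm$ be the subalgebras of $\wh\g$ generated by the $e_i$ and by the $f_i$.
Choose a basis $f_\ga$, $\ga\in\wh\Gamma$, of $\wh\n_-$ consisting of iterated
commutators of the $f_i$, and let $e_\ga$ be the same commutators of the $e_i$. The
subsets $\Gamma_X\subset\Gamma\subset\wh\Gamma$ label the commutators with indices
in $X$ and in $I$, respectively. Replacing commutators by brackets, and the
generators by $\hbar E_i$ or $\hbar F_i$, we get elements $x_\ga$ and $y_\ga$ of
$\wh\U_\A$. Fix an order on $\wh\Gamma$ and denote the ordered monomials by $x^N$ and $y^M$.

\begin{lem}\label{lem:pbw}
The algebra $\wh\U_\A$ is a Hopf $\A$-subalgebra with the basis $y^MK_\mu x^N$.
\end{lem}

\begin{proof}
The Hopf property is checked on the generators, since $\wh\U_\A\ot\wh\U_\A$ is stable
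under the bracket. Let $\wh\U^{\rm cl}$ be the $\A$-subalgebra generated by $E_i$,
$F_i$, $K_\mu$ and $(K_\mu-1)/\hbar$. Its reduction is $\U(\wh\g)$, and its
subalgebra generated by the $F_i$ is free and reduces to $\U(\wh\n_-)$; see
\cite[33.1]{lu} and \cite[Section~10]{k}. So this subalgebra has the basis
$\hbar^{-|M|}y^M$, where $|M|$ is the number of factors. We have
$\wh\U_\A\subset\A+\hbar\wh\U^{\rm cl}$, because the right hand side is its own
closure. Let $\delta_k$ be the iterated coproduct with $k$ tensor factors, followed by
$({\rm id}-\varepsilon)^{\ot k}$, where $\varepsilon$ is the counit. Then
\begin{equation}\label{deltak}
\delta_k(\wh\U_\A)\subset\hbar^k\,(\wh\U^{\rm cl})^{\ot k}.
\end{equation}

Let $V^-$ and $V^+$ be the closures of the $\hbar F_i$ and of the $\hbar E_i$. If
$V^-$ is not spanned by the $y^M$, it contains a nonzero element
$a=\sum c_M\hbar^{-|M|}y^M$ with $0\le v(c_M)<|M|$ in every term. Let $s$ be the least
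of the $v(c_M)$, and let $k$ be the largest $|M|$ with $v(c_M)=s$. Then $\hbar^{-s}a$
reduces to an element of $\U(\wh\n_-)$ of degree exactly $k$, which is not
annihilated by $\delta_k$. As $k>s$, this contradicts \eqref{deltak}. So the $y^M$
span $V^-$, and similarly the $x^N$ span $V^+$.

The spaces $V^-\A[P]$ and $\A[P]V^+$ are their own closures, and
$\{\hbar E_i,\hbar F_j\}\in\A[P]$. By the Leibniz and Jacobi identities,
$V=V^-\A[P]V^+$ is stable under the bracket with each generator. Hence it is also stable under
left and right multiplication by the generators. The elements with these
stability properties form a set closed under products and brackets, so
$V=\wh\U_\A$. Linear independence follows from the triangular decomposition of $\wh\U$.
\end{proof}

Thus the reduction $\wh\Oc$ of $\wh\U_\A$ is a commutative Poisson Hopf algebra.
It is the ring of polynomials in the $x_\ga$ and $y_\ga$ over $\C[P]$. The map
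$a\mapsto\hbar^{-1}(a-\varepsilon(a))\in\wh\U^{\rm cl}$ induces a map
\[
d:\wh\Oc\to\wh\g,\qquad dx_\ga=e_\ga,\quad dy_\ga=f_\ga,\qquad d\{f,f'\}=[df,df'].
\]
It identifies the cotangent space of ${\rm Spec}\,\wh\Oc$ at the identity with
$\wh\g$, which by \eqref{copr} carries its standard Lie bialgebra structure. The group
${\rm Spec}\,\wh\Oc$ is an extension of the torus ${\rm Spec}\,\C[P]$ by a prounipotent group.
It is therefore the dual Poisson group $\wh G^*$ of \cite{bk} and \cite{g}, which
we now describe.

Let $G$ be the simply connected group of $\g$, with the opposite Borel subgroups
$G_\pm$. Then $\wh G^*$ consists of the pairs
\[
g=(g_+,g_-)\in G(\C[[u]])\times G(\C[[u^{-1}]])
\]
such that $g_+(0)\in G_+$ and $g_-(\infty)\in G_-$ have mutually inverse torus
components. It acts on the double $\mathfrak d=\g((u))\oplus\g((u^{-1}))$ and
preserves the form
\[
\big\langle(A,A'),(C,C')\big\rangle=(A,C)_0-(A',C')_0.
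\]
Here the subscript $0$ denotes the constant term of the Killing pairing. We embed $\wh\g$
diagonally. Then $\mathfrak d=\wh\g\oplus\wh\g^*$, where
$\wh\g^*={\rm Lie}\,\wh G^*$, and both summands are isotropic. Let $p$ and $p^*$ be the
projections onto them. For $f\in\wh\Oc$ let $D_gf\in\wh\g$ be the differential
at the identity of the function $g'\mapsto f(g'g)$. Up to a nonzero constant
factor, the bracket is given by the standard formula for a dual Poisson group
(see \cite{lw}):
\begin{equation}\label{pi}
\begin{gathered}
\{f,f'\}(g)=\pi_g(D_gf,D_gf'),\\
\pi_g(Y,Y')=\big\langle p^*(\Ad\,g^{-1}\,Y),\,\Ad\,g^{-1}\,Y'\big\rangle.
\end{gathered}
\end{equation}
Indeed, both bivectors are group cocycles with the same derivative at the
identity.

The reduction $\Oc$ of $\U_\A=\U\cap\wh\U_\A$ is generated by $\C[P]$ and the
$x_\ga,y_\ga$ with $\ga\in\Gamma$. It is the ring of functions on the
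finite-dimensional dual group $G^*$. The inclusion $\Oc\subset\wh\Oc$ corresponds to the
projection $g\mapsto(g_+(0),g_-(\infty))$.

\subsection{Limits of the coideal subalgebras}

Assume that $c_0\in\A$. Lusztig's automorphisms preserve $\wh\U_\A$, as their
values on the generators show. So $\hbar B_i\in\wh\U_\A$, and
\[
d(\hbar B_i)=f_i+\theta(f_i)\quad(i\in I\setminus X),\qquad
d(\hbar B_0)=e_\vartheta u^{-1}+\kappa\,\theta(e_\vartheta)\,u,
\]
where $\kappa$ is the reduction of $c_0$ multiplied by a fixed nonzero constant.
We only need $\kappa=1$ and $\kappa=0$. Introduce the subalgebras
\[
\wh\ka_1=\wh\g^{\,\wh\theta},\qquad \wh\ka_0=\ka\oplus u^{-1}\g[u^{-1}].
\]
Define $z_\ga$ in the same way as $y_\ga$, with $\hbar B_i$ in place of $\hbar F_i$.
Let $\wh\R$ and $\R$ be the reductions of $\wh\B_\A=\wh\B\cap\wh\U_\A$ and
$\B_\A=\B\cap\U_\A$.

\begin{lem}\label{lem:coideal}
{\rm(i)} The algebra $\wh\B_\A$ is the closure of the elements $\hbar B_i$,
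$\hbar E_j$ and $K_\mu$ with $i\in\wh I$, $j\in X$ and $\mu\in P^\Theta$.

{\rm(ii)} The algebras $\wh\R$ and $\R$ are Poisson subalgebras of $\wh\Oc$ and $\Oc$.
Moreover, $\wh\R=\R[z_\ga]$ and $\wh\Oc=\Oc[z_\ga,x_\ga]$ are polynomial rings in
the indicated variables with $\ga\in\wh\Gamma\setminus\Gamma$.

{\rm(iii)} For all $g\in\wh G^*$ we have $D_g\wh\R=\wh\ka_\kappa$ and $D_g\R=\ka$.
\end{lem}

\begin{proof}
Filter $\wh\U$ by the total degree in the $F_i$. Then $z_\ga$ equals $y_\ga$ plus terms of
lower degree. So the monomials $z^MK_\mu x^N$ form another basis of $\wh\U_\A$. By
Proposition~\ref{prop:kolb}(ii), those with $\mu\in P^\Theta$ and $N$ supported on
$\Gamma_X$ span $\wh\B$ over $\K$. Hence they form a basis of $\wh\B_\A$. The same
holds for $\B_\A\subset\U_\A$. This proves (i) and (ii).

By (i), $d\wh\R$ is the Lie algebra generated by the $d(\hbar B_i)$, the $e_j$ with
$j\in X$, and $\h^\theta$. So it is contained in $\wh\ka_\kappa$. It projects onto
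$\wh\n_-$ along $\h\oplus\wh\n_+$, since the $dz_\ga$ have the leading terms $f_\ga$.
It also contains $\wh\ka_\kappa\cap(\h\oplus\wh\n_+)=\h^\theta\oplus(\g_X\cap\wh\n_+)$.
Thus $d\wh\R=\wh\ka_\kappa$, and likewise $d\R=\ka$. By
Proposition~\ref{prop:kolb}(i), the algebras $\wh\R$ and $\R$ are stable under right
translations, which gives (iii).
\end{proof}

To a point $g\in\wh G^*$ we attach the series
\begin{equation}\label{Su}
S(u)=\begin{cases}
\Ad\,g_-(u^{-1})^{-1}\circ\theta\circ\Ad\,g_+(u)&\text{if }\kappa=1,\\
\Ad\,g_-(\infty)^{-1}\circ\theta\circ\Ad\,g_+(u)&\text{if }\kappa=0.
\end{cases}
\end{equation}
It is a $\C[[u]]$-point of ${\rm Aut}\,\g$, and it is a semiclassical counterpart
of the generator matrix of \cite{mrs}. We call such a series {\it rigid\/} if for all
$Y_0,Y_1,Y_2\in\g$ the congruence
\begin{equation}\label{rigid}
S(u)\,(Y_1u^{-1}+Y_0+\kappa Y_2u)\equiv Y_2u^{-1}+Y_0+\kappa Y_1u\pmod{u\,\g[[u]]}
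\end{equation}
implies that its two sides are equal. Rigidity is preserved under conjugation by
elements of $G$.

\begin{lem}\label{lem:rigid}
Suppose that $g\in\wh G^*$ has the following property: for $Y\in\wh\ka_\kappa$,
\begin{equation}\label{rad}
\pi_g(Y,\ka)=0\qquad\text{implies}\qquad\pi_g(Y,\wh\ka_\kappa)=0.
\end{equation}
Then the series \eqref{Su} is rigid.
\end{lem}

\begin{proof}
Consider the isotropic subspaces of $\mathfrak d$
\begin{align*}
\mathfrak l_1&=\{(A,\wh\theta A)\mid A\in\g((u))\},\\
\mathfrak l_0&=\{(A,A')\mid A\in\g[u^{-1}],\ A'\in\g[[u^{-1}]],\ A'_0=\theta A_0\},
\end{align*}
where $A_0$ and $A_0'$ are the constant terms. Clearly
$\wh\ka_\kappa\subset\mathfrak l_\kappa$. We claim that
$p(\mathfrak l_\kappa)\subset\wh\ka_\kappa$. The negative powers of $u$ in
$p(A,A')$ are those of $A$, and the positive powers are those of $A'$. So we only
need to look at the pairs $(A,\theta A)$ with $A\in\g$. If $A\in\g_X+\h^\theta$, the projection is
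$A$. If $A\in\h^{-\theta}$, or $A$ is a positive root vector outside $\g_X$, it is
$0$. If $A$ is a negative root vector outside $\g_X$, it is $A+\theta A$.
This proves the claim. Hence each element of $\mathfrak l_\kappa$ has the form $Y+\xi$, where
$Y\in\wh\ka_\kappa$, $\xi\in\wh\g^*$ and $\langle\xi,\wh\ka_\kappa\rangle=0$.

Now suppose that $C\in\wh\g$ satisfies
\begin{equation}\label{eta}
\Ad\,g\,(C,C)\in\mathfrak l_\kappa+(\eta,0)\qquad\text{with}\quad\eta\in u\,\g[[u]].
\end{equation}
We show that $\eta=0$. Write $\Ad\,g\,(C,C)=Y+\xi+(\eta,0)$ with $Y$ and $\xi$ as above. Since
$\xi+(\eta,0)\in\wh\g^*$, we have
$p^*(\Ad\,g^{-1}Y)=-\Ad\,g^{-1}(\xi+(\eta,0))$. So \eqref{pi} gives
\[
\pi_g(Y,Y')=-(\eta,Y')_0\qquad\text{for all }Y'\in\wh\ka_\kappa.
\]
This vanishes for $Y'\in\ka$, and hence for all $Y'\in\wh\ka_\kappa$ by \eqref{rad}. Taking
$Y'=Au^{-k}+\kappa\,\theta(A)u^k$ with $A\in\g$ and $k\ge1$, we get $\eta=0$.

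Finally, assume \eqref{rigid} and put $C=Y_1u^{-1}+Y_0+\kappa Y_2u$. If $\kappa=1$,
then \eqref{eta} holds with
\[
\eta=\Ad\,g_+\,C-\wh\theta(\Ad\,g_-\,C)
=\theta\,\Ad\,g_-(u^{-1})\big(S(u)C(u)-C(u^{-1})\big).
\]
If $\kappa=0$, the constant term of \eqref{rigid} shows that \eqref{eta} holds with $\eta$
equal to the part of $\Ad\,g_+\,C$ of positive degree in $u$. In both cases $\eta=0$ says
that \eqref{rigid} is an equality.
\end{proof}

\section{Exceptional types}\label{sec:ex}

The algebra $\B$ is a subalgebra of $\U_q(\g)$, so it is a domain of finite
Gelfand--Kirillov dimension. Hence it has a skew field of fractions $\mathcal D$.

\begin{thm}\label{thm:exceptional}
Let $\g$ be of type $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, and let $\theta\ne1$ be any
involution. Then there is no homomorphism $\wh\B\to\mathcal D$ identical on $\B$.
In particular, there is no evaluation homomorphism.
\end{thm}

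Suppose that $\phi$ is such a homomorphism. It is determined by the element $b=\phi(B_0)$, subject to
finitely many relations. So it is defined over a finitely generated extension of
$\Q(q)$. Such an extension embeds into the field of Puiseux series, with
$q\mapsto1+\hbar$. We may therefore work in the setting of Section~\ref{sec:lim}.

\subsection{Rigid series}

\begin{prop}\label{prop:point}
There are $\kappa\in\{0,1\}$ and a nonempty open set $W\subset G^*$ with the
following property. For each $w=(w_+,w_-)\in W$ there is a rigid series $S(u)$ with
\begin{equation}\label{S0}
S(0)=\Ad\,w_-^{-1}\circ\theta\circ\Ad\,w_+,
\end{equation}
and this series is not constant if $\kappa=0$.
\end{prop}

\begin{proof}
For $0\ne a\in\U$ let $v(a)$ be the least valuation of the coordinates of $a$ in the
basis of Lemma~\ref{lem:pbw}. Since $\Oc$ is a domain, $v$ is a valuation. Its
restriction to $\B$ extends to $\mathcal D$. The valuation ring $\mathcal V$
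consists of the fractions $ac^{-1}$ with $a,c\in\B_\A$ and $v(c)=0$. It is stable under
the bracket, because $\{a,c^{-1}\}=-c^{-1}\{a,c\}c^{-1}$. Its reduction is
the field of fractions of $\R$.

By \eqref{scale} we may start with a parameter $c_0\in\A$ for which $\kappa=1$. If
$v(\hbar b)\ge0$, we keep it. Otherwise we apply \eqref{scale} with a scalar $a\in\m$
such that $v(a\hbar b)=0$. So we may assume that either
\[
\kappa=1\ \text{ and }\ v(\hbar b)\ge0,\qquad\text{or}\qquad
\kappa=0\ \text{ and }\ v(\hbar b)=0.
\]
Write the reduction of $\hbar b$ as $\beta/\rho$ with $\beta,\rho\in\R$. By
Lemma~\ref{lem:coideal}(i), $\phi$ maps $\wh\B_\A$ into $\mathcal V$ and induces a
Poisson homomorphism
\[
\bar\phi:\wh\R\to\R[\rho^{-1}]
\]
identical on $\R$. Let $W$ be the set where $\rho\ne0$ if $\kappa=1$, and where
$\beta\rho\ne0$ if $\kappa=0$.

Let $w\in W$. By Lemma~\ref{lem:coideal}(ii), there is a point $g\in\wh G^*$
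over $w$ such that
\begin{equation}\label{gw}
f(g)=\bar\phi(f)(w)\qquad\text{for all }f\in\wh\R.
\end{equation}
We check \eqref{rad} at this point. Let $Y\in\wh\ka_\kappa$ satisfy $\pi_g(Y,\ka)=0$.
By Lemma~\ref{lem:coideal}(iii) we can write $Y=D_gf$ with $f\in\wh\R$. For $f'\in\R$
we then have
\[
\{\bar\phi(f),f'\}(w)=\{f,f'\}(g)=0.
\]
By the Leibniz rule, the left hand side vanishes for all $f'\in\R[\rho^{-1}]$. Hence
\[
\{f,f''\}(g)=\{\bar\phi(f),\bar\phi(f'')\}(w)=0\qquad\text{for all }f''\in\wh\R,
\]
that is, $\pi_g(Y,\wh\ka_\kappa)=0$. So the series \eqref{Su} is rigid by
Lemma~\ref{lem:rigid}, and it satisfies \eqref{S0}.

Let $\kappa=0$. Then $\hbar B_0$ and $\hbar F_0$ reduce to the same function $y$, and
$y(g)\ne0$ by \eqref{gw}. By \eqref{copr}, the differential $D_{g'}y$ is proportional
to $e_\vartheta u^{-1}$ at every point $g'$. So $y$ vanishes on the connected subgroup of $\wh G^*$
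on which the first component is constant in $u$. Therefore $g_+(u)$ is not constant, and
neither is $S(u)$.
\end{proof}

\subsection{Zeros and poles}

Let $G_{\rm ad}$ be the adjoint group, with the maximal torus $T$. Let $\si$ be the
diagram automorphism of $\g$ such that $\theta\in G_{\rm ad}\,\si$. It is trivial except for the outer involutions
of $E_6$. We can choose root vectors so that $\si e_\al=e_{\si\al}$. Put
\[
\Psi=\{\al\in\Phi\mid\si\al=\al\}\cup\{\al+\si\al\mid\al\in\Phi,\ \si\al\ne\al\}.
\]
This is an irreducible root system which spans the lattice $Q^\si$. It equals $\Phi$ if
$\si=1$, and it is of type $F_4$ otherwise.

\begin{lem}\label{lem:psi}
For some $m$ there is an injective homomorphism $\psi:Q^\si\to\Z^m$ such that
$\sum_k|\psi(\ga)_k|\le2$ for all $\ga\in\Psi$.
\end{lem}

\begin{proof}
We first choose the point $w$. Let $T_0$ be the identity component of $T^\si$. Call
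$t\in T_0$ {\it general\/} if $\ga(t)$ is not a root of unity for any nonzero
$\ga\in Q^\si$. Every nonempty open subset of $T_0$ contains general elements. For
such $t$, the fixed point subalgebra of the semisimple automorphism $t\si$ is $\h^\si$. So the map
$(x,t)\mapsto x\,t\si\,x^{-1}$ from $G_{\rm ad}\times T_0$ to $G_{\rm ad}\,\si$ is
dominant. On the other hand, the pairs $(w_+x,w_-x)$ with $w\in W$ and $x\in G$ are
dense in $G\times G$. So the conjugates of the elements \eqref{S0} contain a dense open
subset of $G_{\rm ad}\,\si$ stable under conjugation. After a conjugation,
Proposition~\ref{prop:point} thus gives a rigid series
\[
S(u)=L+S_1u+\cdots,\qquad L=t\si,\quad t\text{ general}.
\]

Apply rigidity with $Y_1=Y_2=0$ and $Y_0\in\h^\si$. We find that $S(u)$ fixes $\h^\si$
pointwise. Since $\h^\si$ contains a regular element, $S(u)=t(u)\,\si$ with
$t(u)\in T(\C[[u]])$ and $t(0)=t$. For $\ga\in Q$ put $\chi_\ga(u)=\ga(t(u))$, so that
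$\chi_{\ga+\ga'}=\chi_\ga\chi_{\ga'}$.

Fix a root $\al$ and put $t_\al=\al(t)$. The space
$N=\C e_\al+\C e_{\si\al}$ is stable under $S(u)$, and $1-L$ is invertible on $N$. Let
$A=(1-L)^{-1}S_1$, regarded as an operator on $N$. For any $Y_1\in N$, the congruence \eqref{rigid} holds with
$Y_2=LY_1$ and $Y_0=AY_1$. Hence
\begin{equation}\label{key}
S(u)\,(1+Au+\kappa Lu^2)=L+Au+\kappa u^2\qquad\text{on }N.
\end{equation}
If $\si\al=\al$, this reads
\begin{equation}\label{fixed}
\chi_\al(u)=\frac{t_\al+Au+\kappa u^2}{1+Au+\kappa t_\al u^2}.
\end{equation}
If $\si\al\ne\al$, the four entries of \eqref{key} in the basis $e_\al,e_{\si\al}$ give
\begin{gather}
\chi_\al(u)=\frac{t_\al+A_{12}u}{1+A_{22}u},\qquad
\chi_{\si\al}(u)=\frac{t_\al+A_{21}u}{1+A_{11}u},\label{moved1}\\
\begin{aligned}
\chi_\al(u)\,(A_{21}+\kappa t_\al u)&=A_{11}+\kappa u,\\
\chi_{\si\al}(u)\,(A_{12}+\kappa t_\al u)&=A_{22}+\kappa u.
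\end{aligned}\label{moved2}
\end{gather}
So $\chi_\ga$ is a rational function of degree at most two for each $\ga\in\Psi$.

{\it The case $\kappa=1$.} The formulas show that $\chi_\al(u)\chi_{\si\al}(u^{-1})=1$ for
all roots $\al$. Hence $\chi_\ga(u)\chi_\ga(u^{-1})=1$ for $\ga\in Q^\si$. It follows that $\chi_\ga$ has no zeros
or poles at $0$, $\infty$ and $\pm1$, and that its orders at $\zeta$ and $\zeta^{-1}$ are
opposite. Choose one point from each pair $\{\zeta,\zeta^{-1}\}$ at which some
$\chi_\ga$ with $\ga\in\Psi$ has a zero or a pole. Let $\psi(\ga)$ be the vector of the orders of
$\chi_\ga$ at these points. Then $\sum_k|\psi(\ga)_k|$ is the degree of $\chi_\ga$. If
$\psi(\ga)=0$, then $\chi_\ga=\pm1$. So $\ga(t)=\pm1$ and $\ga=0$.

{\it The case $\kappa=0$.} We claim that for each $\ga\in\Psi$
\begin{equation}\label{deg1}
\chi_\ga(u)=\frac{\ga(t)+a_\ga u}{1+a_\ga u}\qquad\text{with}\quad a_\ga\in\C,
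\end{equation}
and that some $a_\ga$ is nonzero. For a fixed root, \eqref{deg1} is \eqref{fixed}. For
$\ga=\al+\si\al$ it is clear if both $\chi_\al$ and $\chi_{\si\al}$ are constant. If, say,
$\chi_\al$ is not constant, then \eqref{moved2} gives $A_{21}=A_{11}=0$. Hence
$\chi_{\si\al}=t_\al$ and $A_{22}=t_\al A_{12}$. So \eqref{deg1} holds and $\chi_\ga$
is not constant. Since $S(u)$ is not constant, the claim follows.

Thus each $\ga\in\Psi$ is of one of two kinds. Either $\chi_\ga$ is the constant $\ga(t)\ne1$,
or $\chi_\ga$ has degree one and $\chi_\ga(\infty)=1$. The roots $\ga$ and $-\ga$ are
of the same kind. Suppose that both kinds occur. As $\Psi$ is irreducible, there are then $\ga$ of
the first kind and $\ga'$ of the second with $\ga+\ga'\in\Psi$. But $\chi_{\ga+\ga'}$ is
nonconstant and takes the value $\ga(t)\ne1$ at infinity, which is impossible. So all roots are
of the second kind, and $\chi_\ga(\infty)=1$ for all $\ga\in Q^\si$. Let $\psi(\ga)$ be
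the divisor of $\chi_\ga$. For $\ga\in\Psi$ it consists of one zero and one pole. If
$\psi(\ga)=0$, then $\ga(t)=\chi_\ga(\infty)=1$, and so $\ga=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Let $r$ be the rank of $\Psi$. By Lemma~\ref{lem:psi}, each $\psi(\ga)$ with $\ga\in\Psi$ is
proportional to a root of the system $B_m$, and distinct positive roots span distinct
lines. The roots of $B_m$ lying in the span of $\psi(\Psi)$ form a parabolic subsystem of
rank $r$. Its type is $B_k\times A_{n_1}\times\dots\times A_{n_s}$ with
$k+n_1+\dots+n_s=r$. Therefore
\begin{equation}\label{count}
|\Psi^+|\le k^2+\sum_i\frac{n_i(n_i+1)}2\le r^2.
\end{equation}
Since $r\ge2$, the second inequality is strict unless $k=r$. The numbers in question are
\[
\begin{array}{c|ccccc}
\Psi&G_2&F_4&E_6&E_7&E_8\\ \hline
|\Psi^+|&6&24&36&63&120\\
r^2&4&16&36&49&64
\end{array}
\]
So \eqref{count} fails unless $\Psi=E_6$. In that case $\psi$ would induce a linear
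bijection between the root lines of $E_6$ and those of $B_6$. However, $B_6$ has four
root lines in one plane, whereas a plane contains at most three root lines of $E_6$.
This contradiction shows that $\phi$ does not exist.
\end{proof}

Combining Theorems~\ref{thm:classical} and~\ref{thm:exceptional} we obtain the
classification.

\begin{cor}
For a symmetric pair $(\g,\ka)$ with simple $\g$ and for transcendental $q$, an evaluation
homomorphism $\Y^{\rm tw}_q(\ka)\to\U^{\rm tw}_q(\ka)$ exists if and only if $\g$ is of
type $A$, $B$, $C$ or $D$.\qed
\end{cor}

\end{document}
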